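# Current Paths in Random Resistor Networks: The Length Law and a Second Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tracer carried by the current across an $L\times L$ square lattice with resistances $e^{ax}$, where $x$ is uniform on $[0,1]$. Let $\Lambda(L)$ be the mean length of the strong-disorder optimal path, and $\xi$ the percolation correlation length at distance $1/a$ from threshold. We prove, without any scaling hypothesis, that (a) the tracer length is of order $\Lambda(L)$ for $L\le\xi$ and of order $(L/\xi)\Lambda(\xi)$ for $L\ge\xi$, in mean and in probability, with constants independent of $a$ and $L$. (b) A fraction of order $1/a$ of the tracer's steps lie off the minimal spanning tree, and we find the exact asymptotics. The tracer follows the optimal path with probability tending to one if and only if $\Lambda(L)\ll a$. This second crossover lies deep inside the regime $L\ll\xi$, where flow along a single path had been predicted.

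---

Hopping conductors, granular films and porous rocks have local resistances spread over many orders of magnitude. Their conductance is governed by bonds near the percolation threshold [1–3]. Much less is known about the routes taken by the current, although these determine the tortuosity of the flow.

Here we consider the lattice $[0,L]^2$, with its left and right sides shorted to electrodes $A$ and $B$. Bond $e$ has resistance

$$r_e=e^{ax_e},\qquad a\ge1, \tag{1}$$

where the *labels* $x_e$ are independent and uniform on $[0,1]$. A unit current $i$ flows from $A$ to $B$. A tracer starts at $A$ and leaves each node along a bond chosen in proportion to its outgoing current. Its path $\omega$ is self-avoiding and uses $e$ with probability $|i(e)|$. Its length $\ell$ therefore has mean $\bar\ell=\sum_e|i(e)|$ for given labels. As $a\to\infty$ at fixed $L$, $\omega$ becomes the optimal path $\gamma$, the path from $A$ to $B$ in the minimal spanning tree (MST). We put $\Lambda(L)=\mathbb E|\gamma|$. Simulations give $\Lambda\sim L^{d_{\rm opt}}$ with $d_{\rm opt}\approx1.22$ [4].

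Wu *et al.* [5] argued from scaling and simulations that $u=L/a^\nu$ controls $\ell$. They found $\ell\sim L^{d_{\rm opt}}$ for $u\ll1$ and $\ell\sim L^{d_{\rm opt}}u^{1-d_{\rm opt}}$ for $u\gg1$, and predicted that the current does not bifurcate when $u\ll1$. Related work on this crossover is also heuristic or numerical [6]. Rigorous results cover scaling limits of the planar MST [7,8] and weighted spanning trees, chiefly on the complete graph [9]. We know of no earlier proof of the length law.

Here we prove this law up to constant factors, and show that the prediction about bifurcations is incorrect. Let $\pi(n)$ be the probability of four alternating arms to distance $n$ in critical bond percolation, and put $N(n)=n^2\pi(n)$. Let $\xi$ be the smallest power of two with $N(\xi)\ge a$. By Kesten's relation [10], it is comparable to the correlation length at distance $1/a$ from threshold. From now on $u=L/\xi$, and

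$$\mathcal L=\begin{cases}\Lambda(L),&u\le1,\\ u\,\Lambda(\xi),&u\ge1.\end{cases} \tag{2}$$

Below, $c$ and $C$ are positive constants independent of $a$ and $L$, and $\asymp$ means equality up to such factors.

**Theorem 1.** *For all $a\ge1$ and $L\ge3$, $\mathbb E\ell\asymp\mathcal L$. For every $\epsilon>0$ there is $C_\epsilon$ such that $\mathcal L/C_\epsilon\le\ell\le C_\epsilon\mathcal L$ with probability at least $1-\epsilon$. Moreover $\Lambda(n)/\Lambda(m)\ge c(n/m)^{1+\zeta}$ for $n\ge m$, with $\zeta>0$.*

Let $b$ be the number of bonds of $\omega$ outside the MST, so that $\omega=\gamma$ exactly when $b=0$. A *bypass* of a bond $h$ is a path that joins its ends without using it. Let $m_h$ be the smallest possible value of the largest label on a bypass.

**Theorem 2.** *As $a,L\to\infty$ in any manner,*

$$\mathbb Eb=\frac{\ln2+o(1)}{a}\;\mathbb E\sum_{h\in\omega}\frac1{m_h}\;\asymp\;\frac{\mathcal L}{a}. \tag{3}$$

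*Furthermore $\mathbb P(\omega=\gamma)\to1$ if and only if $\Lambda(L)/a\to0$.*

The proof of Theorem 1 has three stages. We show that all MST paths of a given diameter have comparable lengths. We then show that below the scale $\xi$ the tracer follows such paths, apart from short detours. Finally, the dissipated energy limits the number of boxes of size $\xi$ that it visits.

We first fix notation and list the percolation results that we use. Labels are placed on all of $\mathbb Z^2$, and a dual bond has the label of the bond it crosses. Distances are in the maximum norm, boxes belong to the dyadic grids, and sums over scales are dyadic. We write $Q^k$ for the points within $k$ side lengths of a box $Q$, $\hat Q$ for $Q^8$, and $\|\cdot\|_k$ for the $L^k$ norm.

For a box $Q$ of side $t$ and $K\ge1$, let

$$I_K=[p_-,p_+],\qquad p_\pm=\tfrac12\pm K/N(t).$$

Call $Q$ *$K$-tame* if two kinds of path that meet $\hat Q$ have diameter at most $t/100$: paths with labels at most $p_-$, and dual paths with labels at least $p_+$. There is $\kappa\in(0,1/2)$ for which the following hold [10,11].

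(P1) The four-arm probability between radii $m\le n$ satisfies $\pi(m,n)\asymp\pi(n)/\pi(m)$. Also $c(n/m)^\kappa\le N(n)/N(m)\le C(n/m)^{1-\kappa}$.

(P2) For $p\in I_K$, box-crossing and four-arm probabilities up to scale $t$ equal the critical ones up to factors depending on $K$.

(P3) $Q$ fails to be $K$-tame with probability at most $C\exp(-cK^{1+\kappa})$. This is exponential decay beyond the correlation length, combined with (P1).

By (P2), Theorem 1.3 of Aizenman and Burchard [12] applies and gives the next fact.

(P4) For each $K$ there are $c,\zeta>0$ such that the following holds with probability at least $0.9$. Every path in $Q^2$ with labels at most $p_+$ and diameter at least $t$ meets at least $c(t/t')^{1+\zeta}$ boxes of side $t'$, for all $t'\le t$.

We also use the *Peierls bound*. Suppose boxes are bad with small enough probability and with bounded range of dependence. Then, in a region of $V$ boxes, every connected set of at least $k$ boxes is at least three quarters good, except with probability $CV2^{-k}$. Diagonal neighbors count as connected.

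Three elementary properties of an MST path will be used freely.

- It is an MST path of any subgraph that contains it.
- It meets each cluster of $\{x<p\}$ in a single stretch.
- In a $K$-tame box its labels are at most $p_+$, except within $t/100$ of its ends or of the graph's boundary. Indeed, the dual path that cuts the tree at a bond has no smaller label than that bond.

We begin by counting bottlenecks. An annulus is *split* at levels $p\le p'$ if it has two crossings with labels at most $p'$ that are not joined inside it by a path with labels below $p$. A bond is *$n$-split* if the annulus of radii $2$ and $n$ around it is split; for $n\le2$ this always holds.

Let $\mathcal R_K(Q)$ be the set of bonds in $\hat Q$ that have labels in $I_K$ and are $t/10$-split at levels $p_\pm$. This set depends only on which labels lie below, in, or above $I_K$. The next lemma adapts the stability argument of Garban, Pete and Schramm [13].

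**Lemma 1.** *A bond is $t/10$-split at levels $p_\pm$ with probability at most $CK^C\pi(t)$. Also $\||\mathcal R_K(Q)|\|_k\le C_kK^C$ for all $k$.*

*Proof.* Let $w(m,n)$ be the probability that an annulus of radii $m,n$ is split at levels $\frac12\pm\Delta$. Suppose first that $\Delta N(n)\le c_1$, a small constant. Choose a minimal set $S$ of bonds between the two levels whose addition to the lower bonds gives two distinct crossing clusters. By minimality, each bond of $S$ is a bridge between the two boundaries in its cluster.

Among the bonds of $S$ at distance between $2m$ and $n/2$ from the center, let $g$ be the farthest, at distance in $[d,2d)$. Then $g$ is $d/4$-split, the annulus $(m,d/2)$ is split, and the annulus $(4d,n/2)$ has four arms at the lower level. These events are independent of each other and of $x_g$. Allowing for the case of no such $g$,

$$w(m,n)\le C\pi(m,n)+C\Delta\sum_d d^2\,w(2,d/4)\,w(m,d/2)\,\pi(4d,n/2).$$

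Since $\sum_{d\le n}N(d)\le CN(n)$, induction on $n$ gives $w\le C\pi$ if $c_1$ is small.

Let $Y_n$ count the $n$-split bonds with labels between the two levels in a box of side $n$. We show that $\mathbb EY_n^k\le C_k\Delta N(n)$ by induction on $k$. A $k$-tuple of distinct bonds with diameter about $d$ breaks into two groups at distance at least $d/k$. Each bond is $d/(10k)$-split, and these events are independent between the groups. Independently, the annulus $(8d,n/2)$ around the tuple is split. By Hölder's inequality, the mean number of such tuples is at most

$$C_k(n/d)^2[\Delta N(d)]^2\pi(d,n).$$

The sum over $d$ is at most $C_k[\Delta N(n)]^2$, as required.

For $\Delta=K/N(t)$, use (P1) to choose $n$ with $ct/K^C\le n\le t/10$ and $\Delta N(n)\le c_1$, and cover $\hat Q$ by boxes of side $n$. If no such $n\ge1$ exists, then $t\le CK^C$ and the lemma is trivial. ∎

The following bound turns means into higher moments.

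**Lemma 2.** *Let $Z(Q)\ge0$ be translation invariant and depend only on labels in $Q^{10}$. Suppose it is bounded on unit boxes and is at most the sum of its values on the four quarters of $Q$. Writing $Z_s$ for its value on a box of side $s$,*

$$\|Z_s\|_k\le C_k\Big[s^{1/2}+\max_{t\le s}(s/t)^{1/2}\,\mathbb EZ_t\Big].$$

*Proof.* We may take $k>4$. Divide the box into $j^2$ parts, which fall into boundedly many independent families. Rosenthal's inequality [14] gives

$$\|Z_s\|_k\le C_k\big(j^2\,\mathbb EZ_{s/j}+j^{2/k}\|Z_{s/j}\|_k\big).$$

Choose $j$ with $C_kj^{2/k}\le j^{1/2}/2$ and iterate. ∎

Next we turn to the lengths of tree paths. Let $T_Q$ be the MST of $\hat Q$. Let $D(Q)$ count the bonds of $Q$ that lie on a path of $T_Q$ with both ends on $\partial\hat Q$. Define

$$M(s)=\max_{t\le s}(s/t)^{1/2}\,\mathbb ED_t .$$

Lemma 2 applies to $D$, so $\|D_s\|_k\le C_kM(s)$. Also $\sqrt2M(s)\le M(2s)\le4M(s)$. A matching lower bound holds for every long path at once. Its proof is modeled on Kesten's pattern theorem for self-avoiding walks [15].

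**Lemma 3.** *Let $Q$ have side $s$. Except with probability $C\exp(-cv^{1/4})$, every path of $T_Q$ in $Q^1$ with diameter at least $s/2$ has at least $M(s)/v$ bonds.*

*Proof.* We may assume that $v$ is large and $s\ge v^{1/4}$, since otherwise the claim is trivial. Let $s'$ be the largest dyadic number not exceeding $s/v^{1/4}$, and let $r$ attain the maximum defining $M(s')$. Put $n=s/r$. Then $M(r)=\mathbb ED_r$ and $nM(r)\ge cv^{-1/2}M(s)$. It therefore suffices to show that all these paths have at least $cnM(r)$ bonds, except with probability $Ce^{-cn}$. This is trivial for bounded $r$, so let $r$ be large.

At scale $r$, write $I_K=[p_1,p_2]$, $I_{3K}=[p_0,p_3]$ and $\Delta=p_2-p_1$. In this proof a *cluster* is a cluster of $\{x<p_1\}$, and a *gate* is a bond of some $\mathcal R_{3K}$. The definitions give:

(G) Suppose a path meets each cluster in a single stretch. A bond of it between two clusters is a gate if, around that bond, the path has labels at most $p_2$ and continues a distance $r/10$ in both directions.

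Boxes of side $Hr$ will be called *cells*. A cell $Z$ is *ready* if:

- all $r$-boxes in $Z^4$ are $K$-tame;
- $Z^4$ contains at most $n_0$ gates;
- some $r$-box $Q'$ in the middle third of $Z$ has $D(Q')\ge M(r)/2$.

By the second moment bound, $\mathbb P(D_r\ge M(r)/2)\ge c$. Choosing $H$, then $K$, then $n_0$ large makes a cell ready with probability close to one.

By (G), each bond counted by $D(Q')$ lies on a *link*: two gates joined by the MST path of one cluster. There are at most $4n_0^2$ links. So some link, through a cluster $\mathcal C$, has at least $\lambda=M(r)/(8n_0^2)$ bonds. It continues in both directions to distance $r$, through distinct clusters, with labels at most $p_2$.

We now reroute a tree path through this link. Let $\sigma$ be the path of $T_Q$ from $y$ to $z$. Let $Z$ be a ready cell that $\sigma$ misses but that neighbors a cell met by $\sigma$, with $y,z\notin Z^4$.

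Work in $Z^2$ with the bonds of label at most $p_2$, and delete $\mathcal C$ and any one other cluster. Any two remaining connected sets of diameter $r/2$ are still connected to each other. This is because a separating cut would consist of bonds touching the two clusters and of short dual paths with labels above $p_2$, so its diameter would be below $r/10$. One continuation of the link, and a long piece of $\sigma$, survive the deletion.

By Menger's theorem in the graph of clusters, the link thus extends to a *chain* of distinct clusters. Its end clusters $\mathcal C_-$ and $\mathcal C_+$ meet $\sigma$, in this order, and its interior clusters do not. Let $\sigma'$ follow $\sigma$ to $\mathcal C_-$, then the chain, then $\sigma$ from $\mathcal C_+$, using the MST inside each cluster.

By (G), the bonds between the clusters of the chain are gates. Lower their labels by $\Delta$. Raise by $\Delta$ every other gate that has a label in $[p_1,p_2]$ and touches an interior cluster of the chain. All changed labels stay in $I_{3K}$, so the set of gates is unchanged.

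We claim that $\sigma'$ is the new tree path from $y$ to $z$. The lowered bonds create no new cycle below $p_1$, so the bonds of $\sigma'$ with new label below $p_1$ belong to the new tree. Any other bond $f$ of $\sigma'$ lies on $\sigma$. Suppose it has a bypass with smaller new labels.

- If $x_f>p_2$, this is impossible, because the set of bonds below $x_f$ has not grown.
- If $x_f\le p_2$, the bypass contains an excursion between clusters of $\sigma'$ on opposite sides of $f$. Suppose an end of the excursion is an interior cluster of the chain. Applying (G) to $\sigma'$ with the excursion inserted shows that the excursion's bond at that cluster is a gate. It was raised above $p_2$, a contradiction. Otherwise the excursion joins the two sides of $f$ on $\sigma$ with old labels below $x_f$, which is also impossible.

This proves the claim.

It remains to count reroutings. By the Peierls bound we may assume that every connected set of cells of diameter at least $s/10$ is three quarters ready. Each path in the lemma then contains two gates at distance at least $s/4$. Condition on the labels outside $I_{3K}$ and on the set of bonds inside it, and fix ends $y,z$ of two such gates.

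Let $\mathcal B_0$ be the event that the Peierls property holds and that the tree path from $y$ to $z$ lies in $Q^1$ and has fewer than $\epsilon n\lambda$ bonds. Let $\mathcal B_k$ consist of the configurations reached from $\mathcal B_0$ by $k\le\epsilon n$ reroutings. For small $\epsilon$ the path stays in $Q^2$.

The outer boundary of the cells met by the path is connected and long, and each rerouting affects boundedly many cells. So a configuration in $\mathcal B_k$ can be rerouted at $cn-Ck$ cells or more.

Conversely, the cell just used contains at least $\lambda$ bonds of the new path, and at most $\epsilon n+C(k+1)$ cells do so. For each cell there are at most $3^{n_0}$ ways to undo the changes. Translations of labels preserve measure, so

$$(cn-Ck)\,\mathbb P(\mathcal B_k)\le3^{n_0}\,[\epsilon n+C(k+1)]\,\mathbb P(\mathcal B_{k+1}).$$

For small $\epsilon$ and large $n$ this gives $\mathbb P(\mathcal B_0)\le2^{-\lfloor\epsilon n\rfloor}$. By Lemma 1 the mean number of pairs $y,z$ is at most $Cn^4$, which completes the proof. ∎

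Lemma 3 implies that $M$ grows faster than linearly:

$$M(s)\ge c\,(s/t)^{1+\zeta}M(t)\qquad(t\le s). \tag{4}$$

To see this for large $s/t$, follow the path of $T_Q$ from the center of $Q$ to $\partial\hat Q$, and take a piece that crosses $Q^2\setminus Q^1$. Its bonds are counted by $D$ in boundedly many boxes of side $s/16$, so its mean length is at most $CM(s)$. If $Q$ is tame, (P4) applies to it. By the Peierls bound and Lemma 3, three quarters of the $t$-boxes that it meets each have $cM(t)$ of its bonds nearby. These facts hold together with positive probability, which gives Eq. (4).

We now bring in the resistances. For $Q$ of side $t\le\xi$, write $I_{2K}=[P_-,P_+]$ and set

$$\Sigma_K(Q)=\sum_h e^{-a\,{\rm dist}(x_h,\,I_{2K})}.$$

The sum is over the bonds of $\hat Q$ that are $t/10$-split at levels $\min(x_h,P_-)$ and $\max(x_h,P_+)$. Since $N(t)\le Ca$, we have

$$|\mathcal R_{2K}|\le\Sigma_K\le\sum_{j\ge0}e^{1-j}|\mathcal R_{2K+Cj}|.$$

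Lemma 1 then gives $\|\Sigma_K\|_k\le C_kK^C$. Let $\Sigma_K^*$ be the same quantity for the dual lattice with labels $1-x$. It has the same law.

**Lemma 4.** *Let $Q$ be $K$-tame and $q\in I_K$. Suppose $Q^4\setminus Q^3$ contains a circuit around $Q$ with labels at most $q$, as it does for $q=p_+$. Then $Q^5\setminus Q^2$ contains one with total resistance at most $e^{aq}\Sigma_K$. Likewise, a dual circuit with labels at least $q$ yields one across which the total conductance is at most $e^{-aq}\Sigma_K^*$.*

*Proof.* Consider the circuits around $Q$ with labels at most $q$ whose nodes lie in clusters of $\{x<P_-\}$ meeting the given circuit. Choose the one whose decreasingly ordered labels are lexicographically smallest.

Each of its bonds $h$ is $t/10$-split at levels $\min(x_h,P_-)$ and $P_+$. Otherwise a short path with smaller labels would replace an arc containing $h$ and give a smaller admissible circuit. Summing $e^{a(x_h-q)}$ over the circuit gives the bound. The second statement follows by duality. ∎

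Consider currents in $\hat Q$ that obey Ohm's law and are conserved at interior nodes. Let $J$ be the maximum of $|i|$ over $\hat Q$, and let $X(Q)$ be the supremum of $J^{-1}\sum_{e\in Q}|i(e)|$ over such currents. This variable satisfies the hypotheses of Lemma 2.

**Lemma 5.** *For each $\eta>0$ there are $\delta$ and $C_\eta$ with the following property. A box $Q$ of side $s\le\delta\xi$ is good with probability at least $1-\eta$. Being good depends only on the labels in $\hat Q$, and implies that there is a set $F$ of bonds for which:*

*(i) every such current has $\sum_{e\in F}|i(e)|\le(s/\xi)^3J$;*

*(ii) every self-avoiding path from $Q$ to $\partial Q^1$ that avoids $F$ has at least $M(s)/C_\eta$ bonds;*

*(iii) $X(Q)\le C_\eta M(s)$.*

*Proof.* For bounded $s$, take $F$ empty. Otherwise, for each dyadic $t\le s_0=s/16$, put $z=s/t$ and $K_t=K_0z^\alpha$. Here $\alpha<\min(\zeta,1/2)$ is so small that each fixed power $K_t^C$ below is at most $K_0^Cz^{\kappa/64}$. The levels $p_\pm,P_\pm$ at scale $t$ refer to $K_t$.

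We require of every $t$-box $Q'$ meeting $Q^3$ that:

- it is $K_t$-tame;
- $\Sigma_{K_t}(Q')\le K_t^C$ and $D(Q')\le K_tM(t)$;
- the conclusion of Lemma 3 holds with $v=K_t$.

Each requirement fails with probability at most $C_kK_t^{-k}$, for every $k$. For large $K_0$, a union bound shows that all hold with probability at least $1-\eta/2$.

It follows that a path of $T_Q$ in $Q^3$ with diameter $O(t)$ has at most $CK_tM(t)$ bonds. Indeed, its bonds at distance between $10t'$ and $20t'$ from the nearer end are counted by $D$ in boundedly many $t'$-boxes, and we sum over $t'$.

Call $Q'$ *tied* if two bonds of $\mathcal R_{2K_t}(Q')$ have labels within $a^{-1}(\xi/t)^{\kappa/2}$ of each other. Given this set, its labels are independent and uniform on $I_{2K_t}\cap[0,1]$. By Lemma 1 and (P1),

$$\mathbb P(Q'\text{ tied})\le CK_t^C(t/\xi)^{\kappa/2}\le CK_0^C\,\delta^{\kappa/2}z^{-\kappa/4}.$$

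Group the $t$-boxes into *blocks* of side $mt$, where $m\asymp z^{\kappa/16}$ is dyadic. For small $\delta$, a block contains more than some constant number $k_0$ of tied boxes with probability at most $Cz^{-4}$. Choose $z_0$ large, as specified below, and then $\delta$ small. With probability at least $1-\eta/2$, there are no tied boxes for $z\le z_0$, and at most $k_0$ per block for $z>z_0$. We call $Q$ good if all these requirements hold.

A bond $g\notin T_Q$ in $Q^2$ closes a cycle $O_g$ with the tree, and it has the largest label on that cycle. Its scale is the largest dyadic $t\le s_0$ not exceeding the diameter of $O_g$. Let $Q'$ be the $t$-box containing $g$.

Every bond $h$ of $O_g$ in $\hat Q'$ is $t/10$-split at levels $\min(x_h,P_-)$ and $\max(x_g,P_+)$. To see this, suppose that a lower path joined the two arms of the cycle at $h$. One of the two arcs between its ends is a tree path, and would then have equally low labels. But one arc contains $h$, and the other is long and so has a label above $p_-$. Tameness also gives $x_g>p_-$.

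We sort the bonds $g$ into three classes.

- $F$ contains those with $x_g>P_+$, and those with $t<s_0$ and $Q'$ not tied.
- The remaining ones with $t=s_0$ are *jumps*. They lie in the sets $\mathcal R_{2K_t}$, so their number is at most a constant $n_1$ depending on $K_0$.
- The rest are *swaps*. They lie in tied boxes, with at most $K_t^C$ in each.

To prove (i), first let $x_g>P_+$. By Lemma 4 and the maximum principle, the voltage across $g$ is at most $Je^{ap_+}\Sigma_{K_t}$. These bonds of $Q'$ therefore carry a total current of at most $Je^{-aK_t/N(t)}\Sigma_{K_t}^2$.

For the other bonds of $F$, Kirchhoff's cycle law gives

$$|i(g)|\le J\sum_{h\in O_g\setminus g}e^{-a(x_g-x_h)}.$$

If $x_h\ge P_-$, then $g,h\in\mathcal R_{2K_t}(Q')$, so $a(x_g-x_h)>(\xi/t)^{\kappa/2}$. If $x_h<P_-$, the term is at most $e^{-aK_t/N(t)}$ times the weight of $h$ in $\Sigma_{K_t}$. Since $a/N(t)\ge c(\xi/t)^\kappa$,

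$$\sum_{g\in F}|i(g)|\le CJ\sum_t z^2K_t^C\exp[-c(\xi/t)^{\kappa/2}]\le(s/\xi)^3J$$

for small $\delta$.

Next we show that swaps change lengths only slightly. Fix a dyadic $s_1\le s_0$ with $s_1\asymp s/(n_1+1)$ and $s_1\le s/(4n_1+4)$. Let $U\subset Q^3$ be a union of tree bonds and cycles of swaps, all of whose components have diameter at least $s_1$. We claim that

$$\text{the cycles contain at most }|U|/4\text{ bonds.} \tag{5}$$

Deleting the swaps does not disconnect any component of $U$. So, for $z>z_0$ with $z_0$ large, each block that meets $U$ has next to it a tree path in $U$ with diameter at least $mt/2$. This path has at least $M(mt)/K_t\ge m^{1/2}M(t)/K_t$ bonds. The cycles of the scale-$t$ swaps in that block have at most $CK_t^CM(t)$ bonds in all. Scale $t$ therefore contributes at most

$$CK_t^Cm^{-1/2}|U|\le CK_0^Cz^{-\kappa/64}|U|.$$

Summing over $z>z_0$ proves Eq. (5) once $z_0$ is large.

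Let $\sigma$ be a path in $Q^2$ that avoids $F$ and the jumps, and let $\sigma^*$ be the tree path with the same ends. Adding the cycles of the swaps of $\sigma$ to $\sigma$, modulo 2, gives $\sigma^*$. So the two paths differ only on these cycles.

For (ii), cut the given path at its jumps. Some piece $\sigma$ has diameter at least $s_1$. Let $U$ consist of $\sigma$ and its cycles. It contains a tree path of diameter at least $s_1$, so Eq. (5) gives $|\sigma|\ge\frac34|U|\ge M(s)/C_\eta$.

For (iii), take $J=1$ and decompose the current into weighted paths along its direction. Cut them at $F$, at jumps and at $\partial Q^2$. The cut bonds carry a total of at most $1+n_1$, so pieces ending at such bonds have total weight at most $2(1+n_1)$. Each of these pieces has at most $CK_0M(s)$ bonds. This follows from Eq. (5), applied to $\sigma^*$, the cycles, and an attached tree path of diameter $s_1$.

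The other pieces that meet $Q$ have both ends on $\partial Q^2$. Sort the bonds of their paths $\sigma^*$ by distance from $\partial Q^2$. By Eq. (4), the union of all these paths has at most $C\sum_tzK_tM(t)\le CK_0M(s)$ bonds. By Eq. (5), the union of the pieces themselves obeys a similar bound. Each bond carries current at most one, which proves (iii). ∎

The rare bad boxes do not spoil the bound on $X$. Let $\theta$ be the maximum of $\mathbb EX_t/M(t)$ over $t\le\delta\xi$. Lemmas 2 and 5 and the Cauchy–Schwarz inequality give $\theta\le C_\eta+C\eta^{1/2}(1+\theta)$. Taking $\eta$ small bounds $\theta$. Lemma 2 and subdivision of boxes then give

$$\|X_s\|_k\le C_kM(s)\qquad(s\le\xi). \tag{6}$$

We can now prove Theorem 1. Let $s_*$ be the largest dyadic number not exceeding $\min(L,\xi)$, and put $\mathcal M=\max(1,u)M(s_*)$. We first prove the bounds with $\mathcal M$ in place of $\mathcal L$.

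For a box $Q$ of side $s_*$, let $J(Q)$ now denote the probability, given the labels, that the tracer meets $\hat Q$. It bounds every current there. Divide the part of $Q$ inside the square into maximal boxes $Q'$ with $\hat Q'$ in the interior of the square. This leaves $O(s_*)$ bonds near the boundary. If $Q$ is subdivided, there are $O(s_*/t)$ boxes of side $t$. By Eqs. (4) and (6),

$$\sum_{e\in Q}|i(e)|\le Y(Q)J(Q),\qquad \|Y(Q)\|_k\le C_k\sum_{t\le s_*}\frac{s_*}{t}M(t)\le C_kM(s_*).$$

For $u\le100$ there are boundedly many boxes and $J\le1$, so $\|\bar\ell\|_k\le C_k\mathcal M$.

For $u>100$, apply Lemma 4 to each $\xi$-box, with the least integer $K$ for which it is tame. We obtain a circuit of resistance at most $e^{a/2}G_Q$ and a dual circuit of conductance at most $e^{-a/2}G_Q$, where $G_Q=e^K(\Sigma_K+\Sigma_K^*)$. The tail in (P3) is faster than exponential, so all moments of $G_Q$ are bounded.

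Circuits around boxes $4\xi$ apart in a row intersect, so each row of them contains a crossing from $A$ to $B$. Send equal currents through $cu$ disjoint rows. Thomson's principle shows that the total resistance $R$ satisfies $\|R\|_k\le C_ke^{a/2}$.

A tracer that meets $Q$ must cross its dual circuit $\Gamma^*$, and

$$\sum_{g\in\Gamma^*}|i(g)|\le\Big(e^{-a/2}G_Q\sum_{g\in\Gamma^*}r_g\,i(g)^2\Big)^{1/2}.$$

The total dissipation is $R$, and each bond crosses boundedly many of the dual circuits. Take any fixed set $\mathcal S$ of $\xi$-boxes, and weights $W_Q\ge0$ with bounded moments. The Cauchy–Schwarz inequality gives

$$\Big\|\sum_{Q\in\mathcal S}W_QJ(Q)\Big\|_k\le C_k|\mathcal S|^{1/2}. \tag{7}$$

Taking all boxes and $W_Q=Y(Q)/M(\xi)$, we find that for all $u$

$$\|\bar\ell\|_k\le C_k\mathcal M. \tag{8}$$

Markov's inequality gives the upper bound on $\ell$ in probability.

For the lower bound, fix $\epsilon$, and fix $\eta$ small enough for the Peierls bound. We may assume that $s_*$ is large, since otherwise $\ell\ge L$ suffices.

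First let $u\ge u_0$, and use boxes of side $s=\delta_1\xi$ with $\delta_1\le\delta$. The tracer meets at least $L/s$ of them, and with high probability three quarters of those it meets are good. By Eq. (7), the mean number that it meets within $20s$ of the boundary is at most $C\delta_1^{-2}u^{1/2}$. By Eq. (7) and (i), the mean number of other good boxes in which it uses a bond of $F$ is at most $C\delta_1u$.

Choose $\delta_1$ small and then $u_0$ large. With probability at least $1-\epsilon$, (ii) applies in at least $L/(4s)$ boxes. Hence $\ell\ge cM(s)L/s\ge\mathcal M/C_\epsilon$.

Now let $u\le u_0$. We must exclude tracers that run along the top or bottom side. Take $c/\delta_2$ well separated boxes of side $d\asymp\delta_2L$ on the middle third of the top side. Each has, independently, a positive probability of being $K$-tame, having $\Sigma_K^*\le C$, and being surrounded by a dual circuit with labels at least $\frac12+1/N(d)$. For small $\delta_2$, one of them has these properties with probability close to one.

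The voltage across any bond is at most $R$. By Lemma 4, the tracer meets that box with probability at most $CR\,e^{-a/2-a/N(d)}$. A single row of circuits gives $R\le C_\epsilon e^{a/2+C_\epsilon a/N(L)}$ with probability close to one. Here $a/N(L)$ is bounded below in terms of $u_0$, and $N(L)/N(d)\ge c\delta_2^{-\kappa}$. So the meeting probability is small when $\delta_2$ is small. The same holds at the bottom.

With probability close to one, the tracer therefore has a piece of diameter $d/4$ at distance at least $d/4$ from the boundary. Take $s\ll d$. By the Peierls bound this piece meets a good $s$-box. The chance of using a bond of $F$ in any interior good box is at most $C(L/s)^2(s/\xi)^3\le Cu_0^3s/L$. Thus (ii) again gives $\ell\ge\mathcal M/C_\epsilon$ with probability at least $1-\epsilon$.

We have shown that $\mathbb E\ell\asymp\mathcal M$, uniformly in $a$. Letting $a\to\infty$ at fixed $L$ gives $\Lambda(L)\asymp M(s_*)$ with $s_*\asymp L$. Hence $\mathcal M\asymp\mathcal L$, and Eq. (4) gives the growth of $\Lambda$. This proves Theorem 1.

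To count bifurcations we need to average local quantities along the tracer. We use a variant of the greedy lattice animal bound [16].

**Lemma 6.** *Let $n\le L$, and let the weight $w_h\ge0$ depend only on labels within $O(n)$ of $h$. Suppose its sum $Z$ over each $n$-box has $\|Z\|_{5/2}\le\beta$. Then $\mathbb E\sum_{h\in\omega}w_h\le C\beta\mathcal L/n$.*

*Proof.* Take $\beta=1$. The tracer meets at most $C\ell/n$ boxes. By Eq. (8), it suffices to bound the $L^2$ norm of the largest average of $Z$ over connected sets of at least $L/n$ boxes.

For dyadic $1\le v\le(L/n)^{4/5}$, boxes with $Z>v$ have density at most $v^{-5/2}$. Their number in a block of $k\times k$ boxes, with $k\approx v^{5/4}$, has bounded exponential moments. A connected set of $j\ge k$ boxes meets at most $Cj/k$ blocks. A union bound over connected sets of blocks shows that values in $(v,2v]$ contribute at most $Cv/k\le Cv^{-1/4}$ to the norm.

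The sum of all values above $(L/n)^{4/5}$ in the square has mean and standard deviation at most $C(L/n)^{4/5}$. It therefore adds at most $C$ to the norm of the average. ∎

We now prove Theorem 2. Let $R_h$ be the resistance between the ends of $h$ when $h$ is removed. By Thévenin's theorem,

$$|i(h)|=j_hf(x_h),\qquad f(x)=\frac1{1+e^{ax}/R_h},$$

where $j_h\le1$ is the current when $h$ is shorted. The quantities $j_h$, $R_h$ and $m_h$ do not depend on $x_h$, and $h$ is outside the MST exactly when $x_h>m_h$. Integrating over $x_h$ gives the identity

$$\mathbb Eb=\mathbb E\sum_{h\in\omega}\psi_h,\qquad \psi_h=\frac{\int_{m_h}^1f}{\int_0^1f}. \tag{9}$$

Put $\theta_h=R_he^{-am_h}$. The numerator is at most $a^{-1}\ln(1+\theta_h)$, and the denominator is at least $m_h\theta_h/(1+\theta_h)$. Hence

$$a\psi_h\le\phi_h\equiv\frac{1+\ln(1+\theta_h)}{m_h}.$$

Let $\rho_h$ be the least dyadic $n$ such that both of the following lie within distance $n$ of $h$:

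- a bypass with labels at most $m_h$;
- the cluster of $\{x<m_h\}\setminus h$ at one end of $h$, this cluster containing no electrode.

If there is no such $n\le L/4$, set $\rho_h=L$. The bypass gives $\theta_h\le C\rho_h^2$.

For $h$ far from the boundary, $\rho_h>n$ forces four arms to distance $n$ at some level. In a $K$-tame $n$-box that level lies in $I_K$. Take $K=(\ln 2n)^2+1$. By Lemmas 1 and 2, the number of bonds in an $n$-box with such arms has all norms at most $C_kn^{1-\kappa/2}$.

For $h$ at distance $d\le2n$ from the boundary, $\rho_h>n$ forces four arms to distance of order $d$. It also forces a primal and a dual arm to distance $n$ at a common level. One of these two is an arm at level $\frac12$, which has probability at most $C(d/n)^c$. Summing over $d$ gives the norm bound $Cn^{1-c}$ for boxes at the boundary. Lemma 6 now yields

$$\mathbb E\,\#\{h\in\omega:\rho_h>n\}\le Cn^{-c}\mathcal L. \tag{10}$$

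Suppose $h$ is at distance at least 4 from the electrodes. Then every bypass begins with three lattice bonds. So $m_h$ is bounded below by a local variable $\mu_h$ with $\mathbb P(\mu_h<y)\le Cy^3$, and Lemma 6 applies to $\mu_h^{-1.1}$. Young's inequality gives $\phi_h^{1.05}\le m_h^{-1.1}+C(\ln2\rho_h)^{24}$. With Eq. (10), we obtain

$$\mathbb E\sum_{h\in\omega}\phi_h^{1.05}\le C\mathcal L. \tag{11}$$

The $O(L)$ bonds near the electrodes are covered as well. Their bypasses have at least two bonds and $\mathbb P(\rho_h>n)\le Cn^{-c}$, so each has $\mathbb E\phi_h^{1.05}\le C$. Moreover $L\le C\mathcal L$.

Fix $n$. Call $h$ *plain* if $\rho_h\le n$ and the labels within distance $n+1$ of $h$ differ by at least $a^{-1/2}$ from each other and from $0$ and $1$. For a plain bond, the bypass bounds $R_h$ from above and the cut around the small cluster bounds it from below. Both are dominated by the single bond with label $m_h$. Thus $\theta_h=1+O(n^2e^{-\sqrt a})$, and Eq. (9) gives $am_h\psi_h\to\ln2$ uniformly.

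By Eq. (10) and Lemma 6, the mean number of bonds of $\omega$ that are not plain is at most $[Cn^{-c}+o(1)]\mathcal L$. By Eq. (11) and Hölder's inequality, their contribution is negligible as $a\to\infty$ and then $n\to\infty$. Finally, $\ell\le\sum_{h\in\omega}1/m_h$, and this sum has mean at most $C\mathcal L$. This proves Eq. (3).

If $\Lambda(L)/a\to0$, then $L\le\xi$ eventually, and $\mathbb P(\omega\ne\gamma)\le\mathbb Eb\to0$.

Conversely, suppose that $\Lambda(L)\ge ca$. Theorem 1 and Eq. (10) also hold for $\gamma$, by letting $a\to\infty$. So for a fixed large $n$, with probability at least $1/2$, at least $c\Lambda$ bonds $h$ of $\gamma$ have a bypass with labels at most $m_h$ within distance $n$.

Given the MST and the labels outside it, the tree labels are independent and uniform on $[0,m_h]$. Consider the events that $h\in\gamma$ has such a bypass and that $m_h-x_h\le1/a$. They have finite range of dependence, and with probability at least $c$ their conditional probabilities sum to at least $c\Lambda/a\ge c'$. So one of them occurs with probability bounded below.

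For that bond $\theta_h\le Cn^2$, and hence $|i(h)|\le f(x_h)\le1-c/n^2$. The tracer misses it with probability at least $c/n^2$. This proves Theorem 2.

These results explain and qualify the findings of Ref. [5]. With the accepted forms $\xi\sim a^{4/3}$ and $\Lambda\sim L^{1.22}$, Theorem 1 is their scaling law, with tortuosity $\ell/L\sim a^{0.29}$ for $u\gg1$. Theorem 2 places the end of single-path flow at $L\sim a^{0.82}$, far below $\xi$.

The separation of the two scales does not depend on these numbers. At $a=L$, (P1) gives $u\to0$, while Theorems 1 and 2 give $\mathbb Eb\ge cL^\zeta\to\infty$. The early bifurcations are local and leave the order of $\ell$ unchanged, so they are hard to detect in the length distribution. A comparison of $a$ with the path length was proposed heuristically for optimal paths in random graphs [17], where it marks the weak-disorder crossover itself. On the square lattice the two crossovers are distinct.

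In summary, we have proved that the tracer length is of order $\Lambda(L)$ below $\xi$ and of order $(L/\xi)\Lambda(\xi)$ above it, uniformly in the disorder. We have also found the asymptotic rate at which the tracer leaves the MST, and with it a second crossover at $\Lambda(L)\sim a$. We have not proved that the rescaled distribution of $\ell$ converges at fixed $u$, nor the law for its width proposed in Ref. [5].

---

[1] V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[2] P. Le Doussal, Phys. Rev. B **39**, 881 (1989).

[3] Y. M. Strelniker, R. Berkovits, A. Frydman, and S. Havlin, Phys. Rev. E **69**, 065105(R) (2004).

[4] M. Cieplak, A. Maritan, and J. R. Banavar, Phys. Rev. Lett. **72**, 2320 (1994); R. Dobrin and P. M. Duxbury, Phys. Rev. Lett. **86**, 5076 (2001).

[5] Z. Wu, E. López, S. V. Buldyrev, L. A. Braunstein, S. Havlin, and H. E. Stanley, Phys. Rev. E **71**, 045101(R) (2005); arXiv:cond-mat/0411062.

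[6] M. Porto, N. Schwartz, S. Havlin, and A. Bunde, Phys. Rev. E **60**, R2448 (1999); N. Read, arXiv:cond-mat/0504268; S. Bhattacharjee and K. Ramola, arXiv:2210.15562.

[7] M. Aizenman, A. Burchard, C. M. Newman, and D. B. Wilson, Random Struct. Algorithms **15**, 319 (1999).

[8] C. Garban, G. Pete, and O. Schramm, Ann. Probab. **46**, 3501 (2018).

[9] L. Makowiec, M. Salvi, and R. Sun, arXiv:2410.16830; L. Makowiec, arXiv:2410.16836.

[10] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[11] The upper bound in (P1) is proved by C. Garban in Appendix B of O. Schramm and S. Smirnov, Ann. Probab. **39**, 1768 (2011). See also J. van den Berg and P. Nolin, arXiv:2008.01606.

[12] M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999). Their hypothesis H2 follows from (P2) and the independence of disjoint regions.

[13] C. Garban, G. Pete, and O. Schramm, J. Eur. Math. Soc. **20**, 1195 (2018).

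[14] H. P. Rosenthal, Israel J. Math. **8**, 273 (1970). For independent $Z_j\ge0$, $\|\sum Z_j\|_k\le C_k[\sum\mathbb EZ_j+(\sum\mathbb EZ_j^k)^{1/k}]$.

[15] H. Kesten, J. Math. Phys. **4**, 960 (1963).

[16] J. T. Cox, A. Gandolfi, P. S. Griffin, and H. Kesten, Ann. Appl. Probab. **3**, 1151 (1993).

[17] S. Sreenivasan *et al.*, arXiv:cond-mat/0405196.
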